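\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\renewcommand{\theenumi}{\Roman{enumi}}
\newcommand{\Ri}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\divv}{div}

\begin{document}

\begin{center}
{\Large\bf Gaussian bounds for subelliptic operators\\[2mm] with measurable coefficients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $H=-\sum_{i,j=1}^d\partial_i\,c_{ij}\,\partial_j$ on $\Ri^d$ have bounded, real, symmetric, measurable coefficients and satisfy $H\geq\mu\,\Delta^\gamma-\nu I$. We prove that if $\gamma\geq1/2$ then the heat kernel is strictly positive and satisfies Gaussian upper and lower bounds for large times. No further hypothesis is needed, and the value $1/2$ cannot be lowered. For general $\gamma$ the bounds are equivalent to local positivity of the kernel. We also give small time lower bounds for $\gamma\geq1/2$ and, for $\gamma>1/2$, a comparison of the intrinsic and Euclidean distances with H\"older exponent $2-1/\gamma$. The exponents are optimal if $d\geq2$. In these dimensions the kernel can nevertheless be discontinuous for every $\gamma<1$. This answers a question of ter Elst, Robinson, Sikora and Zhu.
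\end{abstract}

\section{Introduction}

This paper is concerned with lower bounds on the heat kernel $K$ of the operator
\[
H=-\sum_{i,j=1}^d\partial_i\,c_{ij}\,\partial_j
\]
on $\Ri^d$, where $C=(c_{ij})\geq0$ is a bounded, real, symmetric, measurable matrix. If $C\geq\mu I>0$ then $K$ is H\"older continuous, by the theory of De Giorgi \cite{DG} and Nash \cite{Nash}, and it satisfies Aronson's bounds \cite{Aro}
\begin{equation}\label{aronson}
a'\,t^{-d/2}e^{-b'|x-y|^2/t}\leq K_t(x\,;y)\leq a\,t^{-d/2}e^{-b|x-y|^2/t}
\end{equation}
for all $t>0$. For small $t$ these bounds characterize strong ellipticity \cite{ERZ}. We assume only the subellipticity condition
\begin{equation}\label{sub}
H\geq\mu\,\Delta^\gamma-\nu I ,
\end{equation}
where $\Delta=-\sum\partial_i^2$, $\mu>0$, $\nu\geq0$ and $\gamma\in(0,1]$.

For smooth coefficients the condition goes back to H\"ormander \cite{Hor}. Fefferman and Phong \cite{FP} showed that it is locally equivalent to a bound $d_C(x\,;y)\leq a|x-y|^\gamma$ on the intrinsic distance. Kusuoka and Stroock \cite{KuS} obtained (\ref{aronson}) for $t\geq1$ under a uniform H\"ormander condition. Measurable coefficients were considered by ter Elst, Robinson, Sikora and Zhu \cite{ERSZ}. Their Theorem~4.6 gives the Gaussian upper bound and an on-diagonal lower bound for $t\geq1$, under the additional hypothesis that $K_1$ is bounded away from zero near the diagonal. They also showed that for each $\gamma<1/2$ the diffusion can separate into independent parts. They left open whether for $\gamma>1/2$ the kernel is strictly positive and behaves like the kernel of a strongly elliptic operator. Robinson and Sikora \cite{RoS} later studied the validity of the Poincar\'e inequality and of Gaussian lower bounds for operators of Gru\v{s}in type, whose degeneracy has a prescribed form.

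We settle the question in general. If $\gamma\geq1/2$ then (\ref{sub}) alone implies both bounds (\ref{aronson}) for $t\geq1$. If $\gamma<1/2$ then both bounds follow from the local positivity assumed in \cite{ERSZ}, which is therefore necessary and sufficient (Theorem~\ref{tmain}). For $\gamma\geq1/2$ we prove moreover that
\begin{equation}\label{lower}
K_t(x\,;y)\geq a\,t^{-d/2}\exp\Big(-b\,t^{-\kappa}-b\,\frac{|x-y|^{2\beta}+|x-y|^2}{t}\Big)
\end{equation}
for all $t>0$ (Theorem~\ref{tsmall}), where throughout the paper
\[
\beta=2-\frac1\gamma\qquad\text{and}\qquad\kappa=\frac{1-\beta}{1+\beta}=\frac{1-\gamma}{3\gamma-1}.
\]
For $\gamma=1$ this is Aronson's lower bound. For $\gamma>1/2$ we also obtain Varadhan's asymptotic formula (Corollary~\ref{cvar}) and the local estimate $d_C(x\,;y)\leq a|x-y|^\beta$ (Theorem~\ref{tdist}).

The examples of Section~\ref{Sex} show that $\beta$ and $\kappa$ are optimal in each dimension $d\geq2$. Since $\beta<\gamma$ for $\gamma<1$, the Fefferman--Phong exponent is incorrect for measurable coefficients in these dimensions, although it is valid for $d=1$ by \cite{ERSZ}, Theorem~5.4. The examples also show that the analogy with strong ellipticity does not extend to continuity. If $d\geq2$ then the kernel can be discontinuous for every $\gamma<1$. In particular the lower bounds cannot be obtained from the theory based on volume doubling and scale invariant Poincar\'e inequalities \cite{Stu}, since that theory yields H\"older continuity.

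The key step is to evaluate (\ref{sub}) on functions $\zeta e^{i\lambda\psi}$ with an arbitrary real phase $\psi$. The mean frequency of such a function is a weighted mean of $\lambda\nabla\psi$, and it is controlled by the Sobolev norm of order $1/2$. The same observation underlies the $H^{1/2}$ degree formula of Boutet de Monvel and Gabber (see \cite{BrN}). It shows that on the length scale $s\leq1$ the operator has an effective ellipticity constant of order at least $s^{2-2\beta}$. Bounds on mean gradients of this kind are taken as a hypothesis, called coarse-grained ellipticity, in \cite{AADKM} and \cite{AAKT}, where elliptic Harnack inequalities are derived from them. Those papers assume that $C^{-1}$ is integrable, and their condition on the summation over scales corresponds to $\beta>0$. We pass from the gradient estimate to the kernel by De Giorgi's iteration, applied to the logarithm of a solution. The resulting constant has the form familiar from Bombieri and Giusti \cite{BG} and Moser \cite{Mos}.

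\section{Elliptic operators}

We use the framework of \cite{ERSZ}. Set $\Gamma(\varphi,\psi)=\sum c_{ij}\,\overline{\partial_i\varphi}\,\partial_j\psi$, $\Gamma(\varphi)=\Gamma(\varphi,\varphi)$ and $h(\varphi)=\int\Gamma(\varphi)$ for $\varphi\in W^{1,2}(\Ri^d)$. For $\varepsilon\in(0,1]$ let $H_\varepsilon$ be the strongly elliptic operator with coefficients $C+\varepsilon I$. As $\varepsilon\downarrow0$ these operators converge in the strong resolvent sense to the \emph{viscosity operator} $H_0$. Its form $h_0$ is the largest closed form majorized by $h$, and it is the closure of $h$ if $h$ is closable (\cite{ERSZ}, Proposition~2.5). We write $S_t=e^{-tH_0}$ and denote the kernel by $K_t$. Bounds on $K_t$ are understood almost everywhere. If $C$ is strongly elliptic then $K_t$ is continuous.

We say that $H_0$ is \emph{subelliptic of order $\gamma$} if it satisfies (\ref{sub}) in the form sense. By the strong resolvent convergence this is equivalent to
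\begin{equation}\label{subh}
h(\varphi)+\nu\|\varphi\|_2^2\geq\mu\int d\xi\,|\xi|^{2\gamma}|\hat\varphi(\xi)|^2
\end{equation}
for all $\varphi\in W^{1,2}(\Ri^d)$, where the Fourier transform is unitary. We also need a version with no lower order term,
\begin{equation}\label{glob}
h(\varphi)\geq\mu_0\int d\xi\,(|\xi|^2\wedge|\xi|^{2\gamma})\,|\hat\varphi(\xi)|^2
\end{equation}
with $\mu_0>0$. It implies (\ref{subh}) with $\mu=\nu=\mu_0$. Both conditions are inherited by $C+\varepsilon I$.

Fix $\Lambda\geq\|C\|+1$. In Sections~\ref{Sgrad}--\ref{Sker} the letters $a,b$ denote positive constants which may change from line to line. Unless stated otherwise they depend only on $d$, $\gamma$, $\mu$, $\nu$, $\Lambda$, and on $\mu_0$ when (\ref{glob}) is assumed. The Euclidean ball is denoted by $B(x\,;r)$, and $B_r=B(0\,;r)$.

The intrinsic distance is
\[
d_C(x\,;y)=\sup\{|\psi(x)-\psi(y)|:\psi\in C_c^\infty(\Ri^d)\text{ real},\ \|\Gamma(\psi)\|_\infty\leq1\}.
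\]
It satisfies $d_C(x\,;y)\geq\Lambda^{-1/2}|x-y|$. If $H_0$ is subelliptic and $\delta>0$ then, by \cite{ERSZ}, Proposition~4.1,
\begin{equation}\label{upper}
K_t(x\,;y)\leq a\,(t\wedge1)^{-d/(2\gamma)}e^{-d_C(x;y)^2/((4+\delta)t)}
\end{equation}
for all $t>0$, where $a$ depends only on $\delta$, $d$, $\gamma$, $\mu$ and $\nu$.

Finally, for $x_0\in\Ri^d$ and $r>0$ define the \emph{rescaled coefficients} $C'(x)=C(x_0+rx)$. The corresponding kernel and distance are
\begin{equation}\label{scale}
r^dK_{r^2t}(x_0+rx\,;x_0+ry)\qquad\text{and}\qquad r^{-1}d_C(x_0+rx\,;x_0+ry).
\end{equation}
Rescaling replaces the symbol in (\ref{glob}) by $|\xi|^2\wedge r^{2-2\gamma}|\xi|^{2\gamma}$. Hence \emph{if $r\geq1$ and $C$ satisfies $(\ref{glob})$ then so does $C'$, with the same $\mu_0$.}

\section{Subelliptic gradient estimates}\label{Sgrad}

Fix a real even $\eta\in C_c^\infty(B_1)$ with $\|\eta\|_2=1$. Let $M_s$ denote convolution with $s^{-d}\eta(\,\cdot\,/s)^2$.

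\begin{prop}\label{pgrad}
Assume $H_0$ is subelliptic of order $\gamma\geq1/2$. Then
\begin{equation}\label{grad}
|\nabla M_s\psi|^2\leq a\,s^{2\beta-2}\,M_s\Gamma(\psi)
\end{equation}
pointwise, for all $s\in(0,1]$ and all real $\psi\in W^{1,2}_\loc(\Ri^d)$.
\end{prop}

\begin{proof}
Fix $x$. Set $\zeta(y)=s^{-d/2}\eta((x-y)/s)$ and $G=\int\zeta^2\,\Gamma(\psi)=(M_s\Gamma(\psi))(x)$. For $\lambda>0$ let $\varphi=\zeta e^{i\lambda\psi}$. Then $\varphi\in W^{1,2}(\Ri^d)$, $\|\varphi\|_2=1$ and $\nabla\varphi=e^{i\lambda\psi}(\nabla\zeta+i\lambda\zeta\nabla\psi)$. Since $C$, $\zeta$ and $\psi$ are real,
\[
h(\varphi)+\nu=h(\zeta)+\nu+\lambda^2G\leq a\,s^{-2}+\lambda^2G .
\]
Moreover $\int\zeta\nabla\zeta=0$, so
\[
\int d\xi\,\xi\,|\hat\varphi(\xi)|^2=-i\int\overline\varphi\,\nabla\varphi=\lambda\int\zeta^2\,\nabla\psi=\lambda\,(\nabla M_s\psi)(x).
\]
Now $|\hat\varphi|^2$ is a probability density and $2\gamma\geq1$. Jensen's inequality and (\ref{subh}) give
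\[
\lambda\,|(\nabla M_s\psi)(x)|\leq\Big(\int d\xi\,|\xi|^{2\gamma}|\hat\varphi(\xi)|^2\Big)^{1/(2\gamma)}\leq a\,(s^{-2}+\lambda^2G)^{1/(2\gamma)}.
\]
If $G=0$ let $\lambda\to\infty$. Otherwise choose $\lambda=s^{-1}G^{-1/2}$ and use $1-1/\gamma=\beta-1$.
\end{proof}

The first consequence concerns low frequencies.

\begin{prop}\label{pglob}
Assume $H_0$ is subelliptic of order $\gamma\in(0,1]$. Suppose that either $\gamma\geq1/2$ or $H_0\geq\sigma\Delta(I+\Delta)^{-1}$ for some $\sigma>0$. Then $(\ref{glob})$ is valid. The value of $\mu_0$ depends only on $d,\gamma,\mu,\nu,\Lambda$ and, in the second case, on $\sigma$.
\end{prop}

\begin{proof}
Fix $R\geq1$ with $\mu R^{2\gamma}\geq2\nu$. Write $\varphi=\varphi_0+\varphi_1$ with $\hat\varphi_0=\one_{B_R}\hat\varphi$. We claim that $\|\nabla\varphi_0\|_2^2\leq a\,h(\varphi)$. In the second case this holds with $a=\sigma^{-1}(1+R^2)$. In the first case choose $s\leq1$ so small that the Fourier multiplier of $M_s$ is at least $1/2$ on $B_R$. Integrating (\ref{grad}) for the real and imaginary parts of $\varphi$ gives $\|\nabla\varphi_0\|_2^2\leq4\|\nabla M_s\varphi\|_2^2\leq a\,h(\varphi)$.

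Next apply (\ref{subh}) to $\varphi_1$. By the choice of $R$,
\[
2^{-1}\mu\,\|\Delta^{\gamma/2}\varphi_1\|_2^2\leq h(\varphi_1)\leq2h(\varphi)+2\Lambda\|\nabla\varphi_0\|_2^2\leq a\,h(\varphi).
\]
The two estimates together give (\ref{glob}).
\end{proof}

If $\gamma>1/2$ then $\beta>0$, and (\ref{grad}) can be summed over the small scales.

\begin{lemma}\label{lsum}
Assume $H_0$ is subelliptic of order $\gamma>1/2$ and let $p\in\{2,\infty\}$. Then
\[
\|\psi-M_s\psi\|_{L_p(U)}\leq a\,s^\beta\,\|\Gamma(\psi)^{1/2}\|_{L_p(U+B_{2s})}
\]
for all open $U\subseteq\Ri^d$, all $s\in(0,1]$ and all real $\psi\in W^{1,2}_\loc(\Ri^d)$.
\end{lemma}

\begin{proof}
One has $\|f-M_\tau f\|_{L_p(U)}\leq\tau\|\nabla f\|_{L_p(U+B_\tau)}$ for smooth $f$. By (\ref{grad}) one also has $\|\nabla M_\tau\psi\|_{L_p(V)}\leq a\tau^{\beta-1}\|\Gamma(\psi)^{1/2}\|_{L_p(V+B_\tau)}$ for open $V$ and $\tau\leq1$. Since
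\[
M_\tau-M_{\tau/2}=(I-M_{\tau/2})M_\tau-(I-M_\tau)M_{\tau/2},
\]
it follows that $\|(M_\tau-M_{\tau/2})\psi\|_{L_p(U)}\leq a\tau^\beta\|\Gamma(\psi)^{1/2}\|_{L_p(U+B_{2\tau})}$. Now sum over $\tau=2^{-k}s$ with $k\geq0$, and use $M_\tau\psi\to\psi$ almost everywhere.
\end{proof}

\begin{thm}\label{tdist}
If $H_0$ is subelliptic of order $\gamma>1/2$ then
\[
d_C(x\,;y)\leq a\,(|x-y|^\beta\vee|x-y|)
\]
for all $x,y\in\Ri^d$.
\end{thm}

\begin{proof}
Let $\psi\in C_c^\infty(\Ri^d)$ be real with $\Gamma(\psi)\leq1$, and suppose $s=|x-y|\in(0,1]$. Then
\[
|\psi(x)-\psi(y)|\leq2\|\psi-M_s\psi\|_\infty+s\|\nabla M_s\psi\|_\infty\leq a\,s^\beta
\]
by Lemma~\ref{lsum} and (\ref{grad}). The case $|x-y|>1$ follows by the triangle inequality.
\end{proof}

\section{Local lower bounds}

In this section $H_0$ is subelliptic of order $\gamma$. We fix a length $r>0$ and a number $D\geq1$ in one of the following two ways.
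\begin{itemize}
\item[(a)] Condition (\ref{glob}) is valid, $r\geq1$ and $D=1$.
\item[(b)] $\gamma>1/2$, $r\leq1$ and $D=r^{\beta-1}$.
\end{itemize}
All constants are independent of $r$. Our aim is the following estimate.

\begin{prop}\label{ploc}
Assume {\rm(a)} or {\rm(b)}, and assume that $C$ is strongly elliptic. Then
\[
K_t(x\,;y)\geq a\,r^{-d}\exp\big(-b\,(t\,r^{-2}+D^2r^2\,t^{-1})\big)
\]
for all $t>0$ and $|x-y|\leq r$. The constants $a,b$ do not depend on the lower ellipticity constant of $C$.
\end{prop}

For the rest of the section $\Gamma$, $h$, $S$ and $K$ refer to the rescaled coefficients $C'(x)=C(x_0+rx)$, with $x_0$ arbitrary. The proof uses only two properties of these coefficients, apart from their boundedness. The second is a quantitative statement that separation does not occur.

\begin{lemma}\label{lprop}
Assume {\rm(a)} or {\rm(b)}, and let $\psi\in W^{1,2}_\loc(\Ri^d)$ be real.
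\begin{enumerate}
\item\label{lprop1}
Set $\omega=\gamma$ in case {\rm(a)} and $\omega=\beta$ in case {\rm(b)}. If $R>0$ and $0<2s\leq\delta\leq1$ then
\[
\int_{B_R}|\psi-M_s\psi|^2\leq a\,s^{2\omega}\delta^{-2}\int_{B_{R+\delta}}\big(D^2\,\Gamma(\psi)+\psi^2\big).
\]
\item\label{lprop2}
For each $m>0$ there are $R_m\geq2$ and $c_m>0$, depending only on $m$ and the basic parameters, with the following property. If $0\leq\psi\leq1$, and if the sets $\{\psi=0\}\cap B_2$ and $\{\psi=1\}\cap B_2$ both have measure at least $m$, then
\[
D^2\int_{B_{R_m}}\Gamma(\psi)\geq c_m .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
First assume (b). After rescaling, Lemma~\ref{lsum} and (\ref{grad}) give
\[
\|\psi-M_s\psi\|_{L_2(B_R)}\leq aD\,s^\beta\|\Gamma(\psi)^{1/2}\|_{L_2(B_{R+2s})},\qquad
\|\nabla M_1\psi\|_{L_\infty(B_2)}\leq aD\,\|\Gamma(\psi)^{1/2}\|_{L_2(B_3)}
\]
for $s\leq1$. The first inequality implies Statement~\ref{lprop1}. The two together imply
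\[
\inf_{k\in\Ri}\int_{B_2}|\psi-k|^2\leq aD^2\int_{B_4}\Gamma(\psi).
\]
In the situation of Statement~\ref{lprop2} the left side is at least $m/4$.

Now assume (a). Then the rescaled coefficients satisfy (\ref{glob}). Hence
\[
\|f-M_sf\|_2^2\leq4s^{2\gamma}\|\Delta^{\gamma/2}f\|_2^2\leq a\,s^{2\gamma}(h(f)+\|f\|_2^2).
\]
Statement~\ref{lprop1} follows with $f=\chi\psi$, where $0\leq\chi\leq1$, $\chi=1$ on $B_{R+\delta/2}$, $\chi=0$ off $B_{R+\delta}$ and $|\nabla\chi|\leq2/\delta$.

Suppose Statement~\ref{lprop2} fails for some $m$. Then there are coefficients $C_n\leq\Lambda I$ satisfying (\ref{glob}) with the same $\mu_0$, and functions $\psi_n$ as in the statement, such that $\int_{B_n}\Gamma_n(\psi_n)\to0$. Let $\chi$ be a compactly supported Lipschitz function and let $F\colon[0,1]\to[0,1]$ be Lipschitz. Then
\begin{equation}\label{cut}
h_n(\chi F(\psi_n))\leq2\Lambda\int|\nabla\chi|^2F(\psi_n)^2+o(1)
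\end{equation}
as $n\to\infty$. Taking $F(u)=u$ and using (\ref{glob}) shows that $(\psi_n)$ is bounded in $W^{\gamma,2}_\loc$. By Rellich's theorem we may assume that $\psi_n\to\psi$ in $L_{2,\loc}$ and almost everywhere. By Fatou's lemma the sets $\{\psi=0\}\cap B_2$ and $\{\psi=1\}\cap B_2$ have measure at least $m$.

Set $Q(f)=\iint_{|x-y|\leq1}|f(x)-f(y)|^2$. This form is bounded on $L_2$, and
\[
Q(f)\leq a\int d\xi\,(|\xi|^2\wedge1)|\hat f(\xi)|^2\leq a\,h_n(f).
\]
Therefore (\ref{cut}) gives, in the limit,
\begin{equation}\label{Q}
Q(\chi F(\psi))\leq a\int|\nabla\chi|^2F(\psi)^2 .
\end{equation}
The constant does not depend on $F$. By dominated convergence (\ref{Q}) therefore remains valid with $F(\psi)$ replaced by $\one_\Omega$ or by $\one_{\Omega^{\rm c}}$, where $\Omega=\{\psi>1/2\}$. For integers $R\geq2$ set
\[
V(R)=|B_R\cap\Omega|\wedge|B_R\setminus\Omega|,\qquad
P(R)=\iint_{x,y\in B_R,\ |x-y|\leq1}|\one_\Omega(x)-\one_\Omega(y)| .
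\]
Choosing $\chi=1$ on $B_R$, $\chi=0$ off $B_{2R}$ and $|\nabla\chi|\leq1/R$, one obtains $P(R)\leq aR^{-2}V(2R)$.

On the other hand, for $x,y\in B_R$ divide the segment from $x$ to $y$ into $2R$ steps $z=(y-x)/(2R)$. Then $|z|\leq1$, and each change of variables $(x,y)\mapsto(x+kz,z)$ contributes a factor $(2R)^d$. Hence
\[
|B_R|\,V(R)\leq2\,|B_R\cap\Omega|\,|B_R\setminus\Omega|=\iint_{B_R\times B_R}|\one_\Omega(x)-\one_\Omega(y)|\leq(2R)^{d+1}P(R).
\]
Thus $V(R)\leq aR^{-1}V(2R)$, and so $V(2R)\geq2^{d+1}V(R)$ for all large $R$. This contradicts $m\leq V(R)\leq|B_R|$.
\end{proof}

\begin{lemma}\label{lgrowth}
Under the assumptions of Proposition~{\rm\ref{ploc}} there is an $N\geq1$, depending only on the basic parameters, such that
\[
S_T\one_A\geq e^{-N(T+D^2/T)}\quad\text{on }B_1
\]
for all $T>0$ and all measurable $A\subseteq B_1$ with $|A|\geq|B_1|/4$.
\end{lemma}

\begin{proof}
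Set $L=N(T+D^2/T)$, where $N\geq1$ is to be chosen. Then
\begin{equation}\label{L}
T\leq L/N,\qquad D^2/T\leq L/N,\qquad L\geq2N .
\end{equation}
The constants $a$ below are independent of $N$. Define
\[
v_t=e^{-L}+(1-e^{-L})S_t\one_A\qquad\text{and}\qquad w_t=-L^{-1}\log v_t .
\]
Then $0\leq w_t\leq1$ and $w_0=1-\one_A$. Since $C$ is strongly elliptic, $t\mapsto S_t\one_A$ is smooth from $(0,\infty)$ into $W^{1,2}$. Testing the equation for $v$ with $\zeta/v_t$ gives
\[
\int\zeta\,\partial_tw=-\int\Gamma(\zeta,w)-L\int\zeta\,\Gamma(w)
\]
for all bounded, compactly supported, real $\zeta\in W^{1,2}$. Take $\zeta=\chi^2\Phi'(w)$, where $\chi$ is Lipschitz with compact support and $\Phi$ is smooth, convex and increasing. The term containing $\Phi''$ is non-positive, and $2|\chi\,\Gamma(\chi,w)|\leq2^{-1}L\chi^2\Gamma(w)+2L^{-1}\Gamma(\chi)$. Hence
\[
\frac{d}{dt}\int\chi^2\Phi(w)+\frac L2\int\chi^2\Phi'(w)\Gamma(w)\leq\frac{2\Lambda}L\int\Phi'(w)|\nabla\chi|^2 .
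\]
Let $k\geq0$ and let $\Phi(u)$ approximate $(u-k)_+$, with $\Phi'\uparrow\one_{(k,\infty)}$. With $g=(w-k)_+$ one obtains
\begin{equation}\label{energy}
\int\chi^2g_{t_2}+\frac L2\int_{t_1}^{t_2}\!dt\int\chi^2\,\Gamma(g_t)\leq\int\chi^2g_{t_1}+\frac{2\Lambda}L\int_{t_1}^{t_2}\!dt\int_{\{w_t>k\}}|\nabla\chi|^2
\end{equation}
for $0\leq t_1\leq t_2$. All cut-off functions $\chi$ below take values in $[0,1]$. Set $\theta=2^{-d-6}$.

\smallskip\noindent{\bf Step 1.}
Use (\ref{energy}) with $k=0$, $t_1=0$, $\chi=1$ on $B_1$, $\chi=0$ off $B_2$ and $|\nabla\chi|\leq1$. If $N$ is large then
\[
\int_{B_2}(1-w_t)\geq|A|-2\Lambda|B_2|/N\geq|B_1|/8
\]
for all $t\leq T$. Since $4\theta|B_2|=|B_1|/16$, it follows that
\begin{equation}\label{step1}
|\{w_t\leq1-4\theta\}\cap B_2|\geq|B_1|/16\qquad\text{for all }t\leq T .
\end{equation}

\smallskip\noindent{\bf Step 2.}
Let $0<m\leq|B_1|/16$. Use (\ref{energy}) with $k=0$ and $\chi=1$ on $B_{R_m}$. By (\ref{L}),
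\[
D^2\int_0^Tdt\int_{B_{R_m}}\Gamma(w_t)\leq a_mD^2/L\leq a_mT/N ,
\]
where $a_m$ depends on $m$ but not on $N$. Suppose that $|\{w_t>1-3\theta\}\cap B_2|\geq m$ at some time $t\in(0,T]$. By (\ref{step1}), Lemma~\ref{lprop}.\ref{lprop2} applies to $\psi=1\wedge\theta^{-1}(w_t-1+4\theta)_+$ and gives $D^2\int_{B_{R_m}}\Gamma(w_t)\geq\theta^2c_m$. The set of such times therefore has measure at most $a_mT/(N\theta^2c_m)$. Consequently
\[
Y_0:=T^{-1}\int_0^Tdt\,|\{w_t>1-3\theta\}\cap B_2|\leq m+\frac{a_m|B_2|}{N\theta^2c_m}.
\]
Thus $Y_0$ can be made arbitrarily small by choosing first $m$ and then $N$.

\smallskip\noindent{\bf Step 3.}
For $n\geq0$ set $k_n=1-\theta-2^{1-n}\theta$, $r_n=1+2^{-n}$, $T_n=(1-2^{-n})T/2$ and
\[
Y_n=T^{-1}\int_{T_n}^Tdt\,|\{w_t>k_n\}\cap B_{r_n}| .
\]
Fix $n$ with $Y_n>0$. Put $g=(w-k_n)_+\leq1$, $\delta=2^{-n-2}$ and $B'=B_{r_{n+1}+\delta}$. Choose $\chi=1$ on $B'$, $\chi=0$ off $B_{r_n}$ and $|\nabla\chi|\leq1/\delta$. Average (\ref{energy}) over $t_1\in[T_n,T_{n+1}]$, an interval of length $\delta T$. Using (\ref{L}) one finds
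\begin{equation}\label{cacc}
\sup_{T_{n+1}\leq t\leq T}\int_{B'}g_t+T^{-1}\int_{T_{n+1}}^Tdt\int_{B'}\big(D^2\,\Gamma(g_t)+g_t^2\big)\leq a\,4^nY_n .
\end{equation}
Let $l=k_{n+1}-k_n=2^{-n}\theta$ and $s=a_1(8^nY_n)^{1/d}$.

Suppose first that $2s\leq\delta$. If $a_1$ is a sufficiently large constant, the bound on the first term of (\ref{cacc}) gives $M_sg_t\leq l/2$ on $B_{r_{n+1}}$ for all $t\in[T_{n+1},T]$. Hence $|g_t-M_sg_t|\geq l/2$ on $\{w_t>k_{n+1}\}\cap B_{r_{n+1}}$. Chebyshev's inequality, Lemma~\ref{lprop}.\ref{lprop1} and (\ref{cacc}) now give
\[
Y_{n+1}\leq a\,l^{-2}s^{2\omega}\delta^{-2}\,4^nY_n .
\]
If $2s>\delta$ then simply $Y_{n+1}\leq Y_n\leq(2s/\delta)^{2\omega}Y_n$. In either case
\[
Y_{n+1}\leq b^{\,n+1}Y_n^{1+2\omega/d}
\]
with $b>1$ independent of $N$. It follows that $Y_n\to0$ if $Y_0$ is smaller than a constant determined by $b$ and $\omega/d$. By Step~2 this is the case for large $N$.

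Therefore $w\leq1-\theta$ almost everywhere on $(T/2,T)\times B_1$. By continuity $w_T\leq1-\theta$ on $B_1$. If in addition $\theta N\geq1$, then $S_T\one_A\geq v_T-e^{-L}\geq e^{-L}(e^{\theta L}-1)\geq e^{-L}$ on $B_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ploc}]
Let $L=N(T+D^2/T)$. For $x\in B_1$ set
\[
A_x=\{z\in B_1:K_T(x\,;z)<e^{-L}|B_1|^{-1}\}.
\]
Then $(S_T\one_{A_x})(x)<e^{-L}$, so $|A_x|<|B_1|/4$ by Lemma~\ref{lgrowth}. Hence, for $x,y\in B_1$,
\[
K_{2T}(x\,;y)\geq\int_{B_1\setminus(A_x\cup A_y)}dz\,K_T(x\,;z)K_T(y\,;z)\geq(2|B_1|)^{-1}e^{-2L}.
\]
The proposition follows from (\ref{scale}), with $2T=t\,r^{-2}$ and $x_0$ the midpoint of the two given points.
\end{proof}

\section{Subelliptic heat kernel estimates}\label{Sker}

We return to the original, possibly degenerate, coefficients. Proposition~\ref{ploc} applies to the kernels $K^{(\varepsilon)}$ of the approximants $H_\varepsilon$, uniformly in $\varepsilon$. Since $e^{-tH_\varepsilon}\to S_t$ strongly, the integrals of $K_t^{(\varepsilon)}$ over products of bounded sets converge to those of $K_t$. Thus any continuous lower bound for $K^{(\varepsilon)}_t$ which is independent of $\varepsilon$ holds almost everywhere for $K_t$.

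\begin{thm}\label{tmain}
Assume $H_0$ is subelliptic of order $\gamma\in(0,1]$. The following conditions are equivalent.
\begin{enumerate}
\item\label{t1} There are $a,r>0$ such that $K_1(x\,;y)\geq a$ for $|x-y|\leq r$.
\item\label{t2} There is a $\sigma>0$ such that $H_0\geq\sigma\Delta(I+\Delta)^{-1}$.
\item\label{t3} There are $a,b>0$ such that $K_t(x\,;y)\geq a\,t^{-d/2}e^{-b(1+|x-y|^2)/t}$ for all $t>0$.
\item\label{t4} There are $a,a',b,b'>0$ such that the bounds $(\ref{aronson})$ hold for all $t\geq1$.
\end{enumerate}
If $\gamma\geq1/2$ then all four conditions are satisfied, with constants depending only on $d$, $\gamma$, $\mu$, $\nu$ and $\Lambda$. In particular $S_t$ is then positivity improving for every $t>0$.
\end{thm}

\begin{proof}
Each of \ref{t3} and \ref{t4} implies \ref{t1}. The implication \ref{t1}$\Rightarrow$\ref{t2} is Lemma~4.8 of \cite{ERSZ}. If \ref{t2} holds, or if $\gamma\geq1/2$, then (\ref{glob}) holds by Proposition~\ref{pglob}. It remains to deduce \ref{t3} and \ref{t4} from (\ref{glob}).

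Apply case (a) of Proposition~\ref{ploc} with $r^2=1+t+|x-y|^2$. Since $t\,r^{-2}\leq1$ and
\begin{equation}\label{pref}
r^{-d}\geq t^{-d/2}e^{-d\,r^2/(2t)},
\end{equation}
this gives the bound in \ref{t3} for $K^{(\varepsilon)}$, and hence for $K$. The lower bound in \ref{t4} is a special case.

For the upper bound let $t\geq1$ and rescale with $r=t^{1/2}$. The rescaled coefficients satisfy (\ref{glob}), so they are subelliptic with $\mu=\nu=\mu_0$. Applying (\ref{upper}) to them at time $1$ and using (\ref{scale}) gives
\[
K_t(x\,;y)\leq a\,t^{-d/2}e^{-d_C(x;y)^2/((4+\delta)t)}.
\]
Finally use $d_C(x\,;y)\geq\Lambda^{-1/2}|x-y|$.
\end{proof}

\begin{rem}
The value $1/2$ cannot be lowered. For each $\gamma<1/2$, Proposition~6.5 and Example~6.7 of \cite{ERSZ} give an operator on $\Ri$ which is subelliptic of order $\gamma$ and leaves both half-lines invariant. Adding the Laplacian in $d-1$ further variables gives an operator on $\Ri^d$ of the same order for which Condition~\ref{t1} fails.
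\end{rem}

For $\gamma>1/2$ the bound in Condition~\ref{t3} can be improved at small times.

\begin{thm}\label{tsmall}
If $H_0$ is subelliptic of order $\gamma\geq1/2$ then $(\ref{lower})$ holds for all $t>0$. The constants depend only on $d$, $\gamma$, $\mu$, $\nu$ and $\Lambda$.
\end{thm}

\begin{proof}
If $\gamma=1/2$ then $\kappa=1$. If $t\geq1$ or $|x-y|\geq1$ then $t^{-1}\leq1+|x-y|^2t^{-1}$. In these cases the bound follows from Theorem~\ref{tmain}.\ref{t3}. Otherwise apply case (b) of Proposition~\ref{ploc} with $r=|x-y|\vee t^{1/(1+\beta)}\leq1$. Then
\[
t\,r^{-2}\leq t^{-\kappa}\qquad\text{and}\qquad r^2t^{-1}\leq D^2r^2t^{-1}=r^{2\beta}t^{-1}\leq t^{-\kappa}+|x-y|^{2\beta}t^{-1}.
\]
The result follows from (\ref{pref}).
\end{proof}

If $\gamma>1/2$ then $\kappa<1$, and this determines the small time asymptotics. Let $\mathsf d(A\,;B)$ be the set-theoretic distance of the Dirichlet form $h_0$, as defined in \cite{ERS}. All we use is that
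\begin{equation}\label{HR}
\lim_{t\downarrow0}t\log(\one_A,S_t\one_B)=-4^{-1}\mathsf d(A\,;B)^2
\end{equation}
for bounded measurable sets $A$ and $B$. This is Theorem~2.2 of \cite{ERS}, which extends the work of Hino and Ram\'{\i}rez \cite{HiR} (see also \cite{AH}). Set
\[
d_0(x\,;y)=\lim_{r\downarrow0}\mathsf d(B(x\,;r)\,;B(y\,;r)).
\]
The limit is monotone. A pointwise version of (\ref{HR}) was proved by Norris \cite{Nor} for strongly elliptic operators, and in \cite{ERS} for continuous kernels satisfying a parabolic Harnack inequality. Continuity turns out to be unnecessary.

\begin{cor}\label{cvar}
If $H_0$ is subelliptic of order $\gamma>1/2$ then $d_0$ is finite and continuous, and $t\log K_t\to-4^{-1}d_0^2$ in $L_{\infty,\loc}(\Ri^d\times\Ri^d)$ as $t\downarrow0$.
\end{cor}

\begin{proof}
Fix $x,y$ and a small $r>0$. Put $A=B(x\,;r)$, $B=B(y\,;r)$, $\mathsf d_r=\mathsf d(A\,;B)$ and $U=B(x\,;r/2)\times B(y\,;r/2)$. By (\ref{lower}) and (\ref{HR}), $\mathsf d_r$ is bounded as $r\downarrow0$. Thus $d_0$ is finite.

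For $\epsilon\in(0,1/2)$ write $S_t=S_{\epsilon t}S_{t'}S_{\epsilon t}$ with $t'=(1-2\epsilon)t$. Since $\kappa<1$, the bound (\ref{lower}) gives $K_{\epsilon t}\geq e^{-ar^{2\beta}/(\epsilon t)}$ on $A\times A$ and on $B\times B$ for small $t$. Combining this with (\ref{upper}) and the $L_\infty$-contractivity of $S$, one finds that on $U$, for small $t$,
\[
e^{-2ar^{2\beta}/(\epsilon t)}(\one_A,S_{t'}\one_B)\leq K_t\leq a\,(\epsilon t)^{-d/\gamma}\Big((\one_A,S_{t'}\one_B)+e^{-br^2/(\epsilon t)}\Big).
\]
Take $\epsilon=r^\beta$ on the left and $\epsilon$ arbitrarily small on the right. By (\ref{HR}), all limit points as $t\downarrow0$ of the essential infimum and the essential supremum of $-4t\log K_t$ over $U$ lie in the interval
\[
[\,\mathsf d_r^2,\ (1-2r^\beta)^{-1}\mathsf d_r^2+a\,r^\beta\,].
\]
Both endpoints tend to $d_0(x\,;y)^2$ as $r\downarrow0$. Applying the same conclusion at the other points of $U$ shows that $d_0^2$ takes values in this interval on $U$. Hence $d_0$ is continuous, and the convergence follows by a finite covering argument.
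\end{proof}

\section{Optimality and continuity properties}\label{Sex}

If $d=1$ and $\gamma>1/2$ then $S_t$ maps $L_2$ into $W^{\gamma,2}\subset C^{\gamma-1/2}$, so the kernel is H\"older continuous. We make no claim that the exponents in (\ref{lower}) are optimal in one dimension. In higher dimensions they are optimal, and continuity fails. Discontinuous solutions of degenerate elliptic equations are known (see, for example, \cite{Zho}), and radially anisotropic coefficients are a standard source of counterexamples. What is needed here is to compute the order of subellipticity.

\begin{thm}\label{tex}
Let $d\geq2$ and $\alpha\in(0,1]$. There are two coefficient matrices, with $0\leq C\leq I$, which are subelliptic of every order $\gamma<(1+\alpha)^{-1}$, and also of order $(1+\alpha)^{-1}$ if $d\geq3$, and which have the following properties for some $b>0$.
\begin{enumerate}
\item\label{ex1} For the first matrix, $K_t$ has no continuous representative for any $t>0$.
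\item\label{ex2} For the first matrix, set $\delta_t=\exp(-b\,t^{-\alpha/(2-\alpha)})$. Then for all small $t$ one has $K_t\leq\delta_t$ on a subset of $B_{\delta_t}\times B_{\delta_t}$ of positive measure.
\item\label{ex3} For the second matrix there are $y_n,z_n\in\Ri^d$ with $|y_n-z_n|=2/n$ and $d_C(y_n\,;z_n)\geq b\,n^{\alpha-1}$ for all $n\geq1$.
\end{enumerate}
\end{thm}

We use a criterion of Hardy type.

\begin{lemma}\label{lell}
Let $\gamma\in(0,1)$ and let $\ell\colon\Ri^d\to[0,1]$ be Lipschitz and positive almost everywhere. Then there is an $a>0$ such that
\[
\|\Delta^{\gamma/2}\varphi\|_2^2\leq a\int\big(\ell^{2-2\gamma}|\nabla\varphi|^2+\ell^{-2\gamma}|\varphi|^2\big)
\]
for all $\varphi\in W^{1,2}(\Ri^d)$.
\end{lemma}

\begin{proof}
By Fourier transformation $\|\Delta^{\gamma/2}\varphi\|_2^2$ is a constant multiple of $\int_0^\infty ds\,s^{-1-2\gamma}k_s$, where
\[
k_s=(\varphi,s^2\Delta(I+s^2\Delta)^{-1}\varphi)=\min_{g\in W^{1,2}}\big(\|\varphi-g\|_2^2+s^2\|\nabla g\|_2^2\big).
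\]
The choice $g=(1\wedge(\ell/s-1)_+)\,\varphi$ gives
\[
k_s\leq a\int_{\{\ell\leq2s\}}|\varphi|^2+2s^2\int_{\{\ell>s\}}|\nabla\varphi|^2 .
\]
Now integrate with respect to $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tex}]
Write $x=(x_1,x')$. For $q\in[0,1]$ set
\[
\rho=(q^2+|x|^2)^{1/2},\quad\rho_1=(q^2+|x'|^2)^{1/2},\quad\tau=|x'|^2\rho_1^{-2},\quad X=(\tau x_1,x'),\quad c=(\rho\wedge1)^{2\alpha}.
\]
If $q=0$ we take $\tau=1$, so that $X=x$. One has $|X|\leq\rho$ and
\[
X\cdot\nabla\rho=\tau\rho,\qquad X\cdot\nabla(x_1/\rho_1)=0,\qquad\divv X=d-1+\tau .
\]
Define
\[
C^{[q]}=c\,I+(1-c)\,\rho^{-2}\,X\otimes X .
\]
Then $C^{[q]}\leq I$, with equality off $B_1$. Moreover $\Gamma(\varphi)\geq c\,|\nabla\varphi|^2$ and $\Gamma(\varphi)\geq\rho^{-2}|X\cdot\nabla\varphi|^2$. The first matrix of the theorem is $C^{[0]}$. The second equals $C^{[1/n]}(x-4ne_1)$ on $B(4ne_1\,;2)$ for $n\geq1$, and equals $I$ elsewhere.

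\smallskip\noindent{\bf Step 1. Subellipticity.}
Let $p\in[0,1]$ with $2p<d$. Then
\[
\divv(\rho^{-2p}X)=(d-1+(1-2p)\tau)\,\rho^{-2p}\geq\big((d-1)\wedge(d-2p)\big)\,\rho^{-2p}.
\]
Multiply by $|\varphi|^2$ with $\varphi\in C_c^\infty(\Ri^d)$, integrate by parts and use the Cauchy--Schwarz inequality. If $q=0$ there is no contribution from the origin, because $2p<d$. This gives $\int\rho^{-2p}|\varphi|^2\leq a\int\rho^{-2p}|X\cdot\nabla\varphi|^2$. Inserting a cut-off function and using density, one obtains
\begin{equation}\label{hardy}
\int_{B_1}\rho^{-2p}|\varphi|^2\leq a\int_{B_2}\big(\rho^{-2}|X\cdot\nabla\varphi|^2+|\varphi|^2\big)
\end{equation}
for all $\varphi\in W^{1,2}$, with $a$ independent of $q$.

Let $\gamma$ be as in the theorem. Then $p=(1+\alpha)\gamma$ satisfies $p\leq1$ and $2p<d$. Let $\ell=(\rho\wedge1)^{1+\alpha}$. For the second matrix use the translates of these functions on the balls $B(4ne_1\,;2)$ and set $\ell=1$ elsewhere. Then $\ell$ is Lipschitz. Since $p\leq1$ one has $\ell^{2-2\gamma}\leq c$, so $\ell^{2-2\gamma}|\nabla\varphi|^2\leq\Gamma(\varphi)$. Moreover $\ell^{-2\gamma}=(\rho\wedge1)^{-2p}$. Summing (\ref{hardy}) over the disjoint balls gives $\int\ell^{-2\gamma}|\varphi|^2\leq a(h(\varphi)+\|\varphi\|_2^2)$. Hence (\ref{subh}) follows from Lemma~\ref{lell}.

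\smallskip\noindent{\bf Step 2. Statement \ref{ex1}.}
For $q=0$ one has, in polar coordinates,
\[
\Gamma(\varphi)=|\partial_r\varphi|^2+c\,|x|^{-2}|\nabla_{\mathbf S}\varphi|^2 ,
\]
where $\nabla_{\mathbf S}$ is the gradient on the unit sphere. The smallest eigenvalue $c$ is continuous and has a single zero, so $h$ is closable (\cite{ERSZ}, Corollary~2.4). Since $d\geq2$, the space $\mathcal C=C_c^\infty(\Ri^d\setminus\{0\})$ is dense in $W^{1,2}$ and is therefore a core for $h_0$.

Set $\psi=x_1/|x|$ and $V=(d-1)\,c\,|x|^{-2}$. The orthogonal projection onto $\{f\psi:f\text{ radial}\}$ preserves $\mathcal C$ and splits $h$ as an orthogonal sum. For radial $f\in\mathcal C$,
\[
h(f\psi)=d^{-1}\int\big(|\nabla f|^2+V|f|^2\big)\qquad\text{and}\qquad\|f\psi\|_2^2=d^{-1}\|f\|_2^2 .
\]
Now $0\leq V\leq(d-1)|x|^{2\alpha-2}$, so $V$ is in the Kato class. In particular $\Delta+V$ has form domain $W^{1,2}$, and
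\[
S_t(f\psi)=\big(e^{-t(\Delta+V)}f\big)\,\psi
\]
for radial $f$. Choose a non-zero radial $f\in\mathcal C$ with $f\geq0$. For a Kato class potential, $e^{-t(\Delta+V)}f$ is continuous and, by the Feynman--Kac formula, strictly positive on $\Ri^d$ (see \cite{Sim}). Therefore $S_t(f\psi)$ has no representative which is continuous at the origin. If $K_t$ were continuous then $S_t(f\psi)$ would be continuous.

\smallskip\noindent{\bf Step 3. Statement \ref{ex2}.}
With the same $\psi$ one has $\Gamma(\psi)\leq|x|^{2\alpha-2}$. By (\ref{hardy}) with $p=1-\alpha$, followed by a dilation,
\[
\int|x|^{2\alpha-2}|\varphi|^2\leq a\,s^{2\alpha}\|\partial_r\varphi\|_2^2+a\,s^{2\alpha-2}\|\varphi\|_2^2
\]
for all $s>0$. Given $\lambda>0$, choose $s$ with $a\lambda^2s^{2\alpha}=1$. Then
\[
\lambda^2\int\Gamma(\psi)|\varphi|^2\leq h(\varphi)+a_2\,\lambda^{2/\alpha}\|\varphi\|_2^2
\]
for all $\varphi\in\mathcal C$, with $a_2$ independent of $\lambda$. Hence multiplication by $e^{\pm\lambda\psi}$, which preserves $\mathcal C$, is bounded on $D(h_0)$. Moreover
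\[
h_0(e^{\lambda\psi}\varphi,e^{-\lambda\psi}\varphi)=h(\varphi)-\lambda^2\int\Gamma(\psi)\varphi^2\geq-a_2\,\lambda^{2/\alpha}\|\varphi\|_2^2
\]
for real $\varphi\in\mathcal C$, and the inequality between the outer terms extends to real $\varphi\in D(h_0)$. Differentiating $\|e^{\lambda\psi}S_tf\|_2^2$ now gives $\|e^{\lambda\psi}S_te^{-\lambda\psi}\|_{2\to2}\leq\exp(a_2\lambda^{2/\alpha}t)$.

Let $A_\pm=\{x\in B_\delta:\pm\psi(x)\geq1/2\}$ and $\lambda=(2a_2t)^{-\alpha/(2-\alpha)}$. Then
\[
(\one_{A_+},S_t\one_{A_-})\leq\exp(-\lambda+a_2\lambda^{2/\alpha}t)\,|A_+|=e^{-\lambda/2}|A_+| .
\]
So the mean of $K_t$ over $A_+\times A_-$ is at most $a\,\delta^{-d}e^{-\lambda/2}$. If $\delta=e^{-\lambda/(4d)}$ then this is at most $\delta$ for small $t$. Statement~\ref{ex2} follows.

\smallskip\noindent{\bf Step 4. Statement \ref{ex3}.}
Let $q=1/n$ and translate the centre of the $n$-th ball to the origin. Fix a real $F\in C_c^\infty((-2,2))$ with $F(\pm1)=\pm1$, and a real $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. The function $f=F(x_1/\rho_1)$ is smooth and $X\cdot\nabla f=0$. On its support $|x_1|\leq2\rho_1$, so $|\nabla f|\leq a/\rho$. Hence
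\[
\Gamma(f)=c\,|\nabla f|^2\leq a\,\rho^{2\alpha-2}\leq a\,q^{2\alpha-2}.
\]
Therefore $\psi_q=q^{1-\alpha}\chi f$ satisfies $\Gamma(\psi_q)\leq a$, uniformly in $q$. Since $\psi_q(\pm qe_1)=\pm q^{1-\alpha}$, Statement~\ref{ex3} follows.
\end{proof}

Statement~\ref{ex1}, with $\alpha$ small, gives a discontinuous kernel for every order $\gamma<1$.

Next let $\gamma\in[1/2,1)$ and $d\geq3$, and take $\alpha=1/\gamma-1$. Then $1-\alpha=\beta$ and $\alpha/(2-\alpha)=\kappa$. Statement~\ref{ex2} shows that the factor $\exp(-b\,t^{-\kappa})$ in (\ref{lower}) is attained, up to the value of $b$, at points whose separation is smaller than any power of $t$. For $\gamma>1/2$, Statement~\ref{ex3} shows that the exponent in Theorem~\ref{tdist} is attained. For $\gamma=1/2$ it shows that $d_C$ need not be uniformly continuous.

The lower bound on $d_C$ persists in a neighbourhood of $(y_n,z_n)$, because $\psi_q$ is continuous. By (\ref{upper}) one therefore has
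\[
K_t(x\,;y)\leq a\,t^{-d/(2\gamma)}\exp(-b\,|x-y|^{2\beta}/t)
\]
on such a neighbourhood, for all $t\leq1$. If $\gamma>1/2$, letting $t\to0$ and then $n\to\infty$ shows that $\beta$ cannot be increased in (\ref{lower}).

If $d=2$ the same arguments apply with any $\alpha<1/\gamma-1$. Letting $\alpha$ increase to this value shows again that $\kappa$ cannot be decreased and that, for $\gamma>1/2$, $\beta$ cannot be increased.

\end{document}
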